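\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\textbf{Laplacian Growth Without Surface Tension Under Persistent Pole Noise: Coalescence of the Poles and the Width of the Finger}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laplacian growth in a channel without surface tension has exact solutions built from logarithmic poles. It has been argued that a weak flux of new poles, from which those leading to a singularity are discarded, produces one finger whose width stays near half of the channel. The existing derivations need finitely many poles, that is, a noise that stops. We prove an estimate that does not depend on the number of poles, on the phases of their weights, or on the rule for discarding them. Suppose that the moduli of the weights add up to at most $\varepsilon$ per unit length of the channel. Then, after an explicit transient, every regular interface is within $C\sqrt\varepsilon$, in the mean square, of a steady Saffman--Taylor pattern with the same fjords. Its width and mean speed follow the running sum of the weights. Under a non-resonance condition the pattern is a single finger. Finally, we solve one model of noise with rejection exactly. In this model the finger width is uniformly distributed between $0$ and $1$, so rejection does not in general select the width $\frac12$.
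\end{abstract}

\section{Introduction}

When air displaces a viscous fluid in a Hele-Shaw channel, the flat front is unstable, and its perturbations compete until one finger is left \cite{ST}. The same free boundary problem, Laplacian growth, governs filtration combustion, where no surface tension is available to regularise it \cite{AM}. Without surface tension there are exact solutions whose conformal map is a sum of logarithms \cite{How,MD,AMZ}. Each logarithmic ``pole'' has a constant complex weight. It leaves behind the front a fjord of fluid, whose width and direction are given by this weight \cite{MD}. Some of these solutions form cusps in finite time, and others stay regular for ever.

Mineev-Weinstein and Kupervasser \cite{MK}, Feigenbaum, Procaccia and Davidovich \cite{FPD}, and Kupervasser \cite{K} studied regular solutions with finitely many poles. By an asymptotic analysis of the pole equations they found that the poles gather into groups of real positive total weight. Generic weights then give one finger of relative width $1-\alpha/2$, where $\alpha$ is the sum of the weights. The exceptional states with several fingers, and the solutions that break down, are analysed in \cite{PMC}.

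A finite set of poles describes a front that is perturbed only finitely many times. This restriction is listed as an unresolved point in \cite{MK}. In \cite{FPD} it is argued that the current width is set by the poles that have already approached the interface, but the behaviour of infinite sums is left open.

Kupervasser \cite{K} proposed to feed the front with a flux of weak poles and to discard those that would cause a singularity. He drew two conclusions. The first is that the front remains one finger, with a drifting width. This is obtained by applying the result for finitely many poles again after each new pole. However, that result describes the limit $t\to\infty$ for a fixed set of poles. It gives no bound uniform in their number, so it does not cover a noise that continues. The second conclusion, presented as qualitative, is that the rejection makes the width $\frac12$ statistically stable. Other arguments for this width without surface tension are given in \cite{M98,MA}; the first of them was disputed in \cite{CM}.

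In this paper we prove a version of the first conclusion for a noise that never stops, and we give a counterexample to the second. The main estimate (Theorem~\ref{th1}) concerns a single instant and has absolute constants. It says that the total weight of the poles in each fjord is nearly real and positive, and that the fjords determine the shape of the front. Old poles may be arbitrarily many and arbitrarily strong, since they enter only through an exponentially damped sum. The proof does not use the asymptotics of the pole equations. It uses Richardson's quadrature identity \cite{Ric}, with test functions that are cut off behind the front and then made holomorphic by the standard Cauchy transform correction.

The paper is arranged as follows. Section~2 proves the estimate and derives the shape, width and speed of the front under noise, and the formation of a single finger. Section~3 treats the noise with rejection. Section~4 contains the conclusions. Appendix~A verifies the pole equations for infinite sums, and Appendix~B treats periodic boundary conditions.

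\section{Asymptotic Saffman--Taylor finger formation in the presence of pole noise}

The channel is $0<y<\pi$, with no flux through the walls. We reflect it in the walls and work on the cylinder $z=x+iy$, $y\bmod 2\pi$. The fluid $\Omega(t)$ contains the end $x=+\infty$, and the air contains the end $x=-\infty$. A field $u$ is harmonic in $\Omega(t)$, vanishes on the interface, and satisfies $\partial_xu\to1$ as $x\to+\infty$. The interface moves into the fluid with normal velocity $\partial_nu$.

We map the punctured unit disc onto $\Omega(t)$ by
\begin{equation}\label{map}
z=f(\zeta,t)=-\log\zeta+\tau(t)+h(\zeta,t),\qquad
h=\sum_l\alpha_l\log\bigl(1-\overline{b_l(t)}\,\zeta\bigr),
\end{equation}
with $\tau$ real and $b_l\ne0$. With $p=-\zeta\,\partial_\zeta f$, the Laplacian growth equation is
\begin{equation}\label{LG}
\re(\bar p\,\partial_tf)=1\qquad\text{on }|\zeta|=1 .
\end{equation}
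The no-flux condition means that the set of pairs $(b_l,\alpha_l)$ is invariant under complex conjugation. We assume this everywhere except in Appendix~B.

The number of poles may be infinite. We call a configuration \emph{regular} if $\sup|b_l|<1$, $\sum|\alpha_lb_l|<\infty$, and $g=e^{\tau-f}=\zeta e^{-h}$ is univalent in a neighbourhood of the closed disc. Let $P$ be holomorphic in the disc, with $\re P=|p|^{-2}$ on the circle and $P(0)$ real. A \emph{pole solution} has constant weights $\alpha_l$ and obeys
\begin{equation}\label{ode}
\dot b_l=b_lP(b_l),\qquad \dot\tau=P(0).
\end{equation}
Appendix~A shows that it solves (\ref{LG}) and that the physical positions
\[
\beta_l=f(b_l,t),\qquad x_l=\re\beta_l,
\]
are constant. Since $|p|^{-2}$ is subharmonic and $p(0)=1$, we have $\dot\tau\ge1$. We write $\alpha(S)$ for the total weight of the poles with $\beta_l\in S$, and
\[
A(X)=\sum_{x_l<X}\alpha_l
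\]
for the running sum of the weights, which is real by symmetry.

The steady patterns \cite{ST,Vas} are
\begin{equation}\label{steady}
h_*=\sum_j\gamma_j\log(1-\bar\omega_j\zeta),\qquad |\omega_j|=1,\quad \gamma_j>0,\quad \gamma=\sum_j\gamma_j<2 .
\end{equation}
For them $\re p=1-\gamma/2$ on the circle, so they solve (\ref{LG}) with $\dot\tau=(1-\gamma/2)^{-1}$. The $j$th fjord fills the fraction $\gamma_j/2$ of the cylinder, and the fingers fill the fraction $1-\gamma/2$. If only $\omega_j=\pm1$ occur, the channel contains a single finger. We compare interfaces in the norm
\[
\|h\|^2=\frac1{2\pi}\int_0^{2\pi}|h(e^{i\theta})|^2\,d\theta .
\]
Thus $\|h-h_*\|$ is the root mean square distance between points with the same stream function.

We want to prove that a regular interface is close to (\ref{steady}) whenever the poles near the front are weak. Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are absolute. The sums over $l$ may also be read as integrals against a complex measure; the proofs of Theorems~\ref{th1} and~\ref{th2} are unchanged.

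\subsection{The poles in the mathematical and physical planes}

The function $g$ is univalent, $g(0)=0$, $g'(0)=1$, and $|g|=e^{\tau-x}$. Koebe's theorem $|\zeta|(1+|\zeta|)^{-2}\le|g|\le|\zeta|(1-|\zeta|)^{-2}$ gives
\begin{equation}\label{koebe}
|\zeta|\le4e^{\tau-x},\qquad 1-|\zeta|\le e^{-(\tau-x)/2}.
\end{equation}
On the interface $x-\tau=\re h$ is at most $\log4$ and has mean zero in $\theta$.

Fix $X<\tau$. The \emph{fjords at level} $X$ are the connected components $\Omega_j$ of $\Omega\cap\{x<X\}$. There are finitely many, because the interface is analytic. Let $U_j$ be their preimages in the disc.

\begin{lemma}\label{l1}
The closure of $U_j$ contains a point $\omega_j$ of the unit circle, and $\diam U_j\le Ce^{-(\tau-X)/4}$.
\end{lemma}

\begin{proof}
The first statement is the maximum principle for $g$. By Prawitz's theorem \cite{Dur}, the mean of $|g|^{1/4}$ over the circle is at most an absolute constant. The Poisson integral of $|g|^{1/4}$ majorises this subharmonic function, so it is at least $e^{(\tau-X)/4}$ on $\overline{U_j}$. Hence the harmonic measure of $\overline{U_j}$, seen from $0$, is at most $Ce^{-(\tau-X)/4}$. The harmonic measure at $0$ of a continuum in the closed disc is at least $c$ times its diameter \cite{FRW}.
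\end{proof}

The real diameter of the disc is mapped monotonically onto the two walls. So each wall meets at most one fjord, and for such a \emph{wall fjord} we can take $\omega_j=\pm1$. The other fjords, called \emph{interior}, come in mirror pairs, and we choose their $\omega_j$ in conjugate pairs.

No fjord meets both walls. Such a fjord would contain a loop around the cylinder, and this loop would separate the air at $x=-\infty$ from the part of the interface with $x\ge\tau$. Therefore
\begin{equation}\label{branch}
\text{on each fjord there is a continuous branch of $z$ with $|y|<2\pi$.}
\end{equation}

Next, let $G$ be holomorphic in $\Omega$, vanish at $x=+\infty$, and have an integrable derivative. Then
\begin{equation}\label{quad}
\sum_l\bar\alpha_lG(\beta_l)=-\frac1\pi\int_\Omega G'(z)\,d^2z .
\end{equation}
This is Richardson's identity \cite{Ric} for the channel. To check it, write $G=\sum_{n\ge1}G_n\zeta^n$ and $\partial_\zeta f=-1/\zeta-\sum_{n\ge1}m_n\zeta^{n-1}$, where $m_n=\sum_l\alpha_l\bar b_l^{\,n}$. Then
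\[
-\frac1\pi\int_{|\zeta|<\rho}\partial_\zeta G\;\overline{\partial_\zeta f}\,d^2\zeta=\sum_nG_n\bar m_n\rho^{2n}=\sum_l\bar\alpha_l\,G\big|_{\zeta=\rho^2b_l},
\]
and we let $\rho\to1$.

We need (\ref{quad}) for functions that are cut off behind the front. Below, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. We use the periodic Cauchy kernel
\[
K(s)=\frac1{1-e^{-s}} .
\]
The difference $K(s)-1_{\re s>0}$ is integrable near $s=0$ and is $O(e^{-|\re s|})$ for $|\re s|\ge1$.

\begin{lemma}\label{l2}
Let $G$ be smooth in $\Omega$, bounded together with its first derivatives, and zero for $x\ge X$. Suppose that $\bar\partial G=0$ for $x<X-1$ and that $|\bar\partial G|\le\eta$. Then
\[
\Bigl|\sum_l\bar\alpha_lG(\beta_l)+\frac1\pi\int_\Omega\partial G\,d^2z\Bigr|
\le C\eta\Bigl(1+|A(X)|+\sum_l|\alpha_l|e^{-|x_l-X|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi=\bar\partial G$ in $\Omega$ and $\psi=0$ elsewhere. Put
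\[
H(z)=-\frac1\pi\int\psi(z')K(z'-z)\,d^2z',
\]
so that $\bar\partial H=\psi$ on the cylinder. By the properties of $K$,
\[
H=H_0\,1_{x<X}+O(\eta e^{-|x-X|}),\qquad |H_0|\le C\eta ,
\]
with $H_0$ constant. Also $\partial H=O(\eta e^{-|x-X|})$ for $|x-X|>2$, and $\int|\partial H|^2=\int|\psi|^2\le2\pi\eta^2$ by Plancherel's theorem. Hence $\int|\partial H|\le C\eta$.

The function $G-H$ is holomorphic in $\Omega$ and vanishes at $+\infty$. By (\ref{quad}), the quantity to be estimated equals $\sum\bar\alpha_lH(\beta_l)+\pi^{-1}\int_\Omega\partial H\,d^2z$. This obeys the stated bound.
\end{proof}

\subsection{Theorem about the poles in a fjord}

For a length $L\ge1$ define
\begin{align}
\gamma_j&=\frac1{\pi L}\int_{\Omega_j}e^{(x-X)/L}\,d^2z,\label{gam}\\
N&=\sum_l|\alpha_l|\,\min\bigl\{e^{(x_l-X)/L},\,1,\,e^{\tau-x_l}\bigr\}.\label{N}
\end{align}
Thus $\gamma_j/2$ is the fraction of the cylinder filled by the $j$th fjord, averaged over a length $L$ behind $X$. In particular $\gamma=\sum\gamma_j<2$. The number $N$ measures the poles near the front. It dominates the last sum in Lemma~\ref{l2}.

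\begin{theorem}\label{th1}
There are absolute constants $L_0$ and $C$ such that, for every regular configuration, every $X<\tau$ and every $L\ge L_0$,
\begin{equation}\label{main1}
\sum_j|\alpha(\Omega_j)-\gamma_j|\le C\,(L^{-1}+N).
\end{equation}
If also $X\le\tau-8\log L$, then the steady pattern (\ref{steady}) with these $\gamma_j$ and $\omega_j$ satisfies
\begin{equation}\label{main2}
\|h-h_*\|\le C\,(L^{-1}+N).
\end{equation}
\end{theorem}

\begin{proof}
Let $\chi(x)$ be smooth, equal to $1$ for $x\le X-1$ and to $0$ for $x\ge X$, with $0\le\chi\le1$ and $|\chi'|\le2$.

(i) Choose numbers $c_j$ with $|c_j|=1$. Using the branch (\ref{branch}), put
\[
G=c_j\,\chi(x)\bigl(1-e^{(z-X)/L}\bigr)\quad\text{on }\Omega_j,
\]
and $G=0$ for $x\ge X$. In the strip $X-1<x<X$ the bracket is $O(1/L)$, so Lemma~\ref{l2} applies with $\eta=C/L$. Since $e^{(z-X)/L}=e^{(x-X)/L}(1+O(1/L))$ and $\gamma<2$,
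\[
-\frac1\pi\int_\Omega\partial G\,d^2z=\sum_jc_j\gamma_j+O(1/L).
\]
On $\Omega_j$ we have $|G-c_j|\le Ce^{(x-X)/L}$, so
\[
\sum_l\bar\alpha_lG(\beta_l)=\sum_jc_j\,\overline{\alpha(\Omega_j)}+O(N).
\]
Let $E$ be the left side of (\ref{main1}). Choose $c_j$ so that $c_j(\overline{\alpha(\Omega_j)}-\gamma_j)\ge0$. Lemma~\ref{l2} then gives
\[
E\le CN+\frac CL\bigl(1+|A(X)|+N\bigr).
\]
But $A(X)=\sum_j\alpha(\Omega_j)$, so $|A(X)|\le2+E$. For $L\ge L_0$ the term with $E$ can be moved to the left. This proves (\ref{main1}), and also $|A(X)|\le C(1+N)$.

(ii) Let $\varphi(\zeta)=\sum_{n\ge1}q_n\zeta^n/n$ be a polynomial with $\sum|q_n|^2\le1$. The Cauchy--Schwarz inequality and Parseval's identity give, on the closed disc,
\[
|\varphi(\zeta)|\le C|\zeta|,\qquad
|\varphi(\zeta)-\varphi(\zeta')|\le C|\zeta-\zeta'|^{1/2},\qquad
\int\frac{|\varphi'|^2\,d^2\zeta}{(1-|\zeta|)^{1/2}}\le C .
\]
Put $G=\chi(x)\,(\varphi(\zeta)-\varphi(\omega_j))$ on $\Omega_j$, and $G=0$ for $x\ge X$. By Lemma~\ref{l1}, $\diam U_j\le CL^{-2}$. So the bracket is $O(1/L)$, and again $\eta=C/L$. Next, by the Cauchy--Schwarz inequality and (\ref{koebe}),
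\begin{align*}
\sum_j\int_{\Omega_j}|\partial\varphi|\,d^2z
&=\sum_j\int_{U_j}|\varphi'|\,|\partial_\zeta f|\,d^2\zeta
\le C\Bigl(\sum_j\int_{\Omega_j}(1-|\zeta|)^{1/2}\,d^2z\Bigr)^{1/2}\\
&\le C\Bigl(\int_{-\infty}^Xe^{-(\tau-x)/4}\,dx\Bigr)^{1/2}\le\frac CL .
\end{align*}
Hence $\int|\partial G|\le C/L$, and Lemma~\ref{l2} gives $\sum\bar\alpha_lG(\beta_l)=O(L^{-1}+N)$.

The poles with $x_l>X-1$ have $|\varphi(b_l)|\le C\min(1,e^{\tau-x_l})$ by (\ref{koebe}), so they contribute $O(N)$ to each of the sums below. Using (\ref{main1}) in the last step, we get
\begin{align*}
\sum_l\bar\alpha_l\varphi(b_l)
&=\sum_j\overline{\alpha(\Omega_j)}\,\varphi(\omega_j)+\sum_l\bar\alpha_lG(\beta_l)+O(N)\\
&=\sum_j\gamma_j\varphi(\omega_j)+O(L^{-1}+N).
\end{align*}
In other words,
\[
\Bigl|\sum_n\frac{q_n}n\Bigl(\bar m_n-\sum_j\gamma_j\omega_j^n\Bigr)\Bigr|\le C(L^{-1}+N).
\]
The supremum of the left side over $(q_n)$ is $\|h-h_*\|$.
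\end{proof}

Estimate (\ref{main1}) is a quantitative form of the statement in \cite{MK,FPD,K} that each group of poles has a real positive weight. It holds at finite time and for any number of poles.

\subsection{The final result}

We say that the poles form a \emph{noise of intensity} $\varepsilon$ beyond $X_0$ if
\begin{equation}\label{noise}
\sum_{x_l<X_0}|\alpha_l|\le M,\qquad
\sum_{X\le x_l<X+1}|\alpha_l|\le\varepsilon\quad\text{for all }X\ge X_0 .
\end{equation}
Nothing is assumed about the phases of the weights or the lateral positions of the poles. The total $\sum|\alpha_l|$ may be infinite. Discarding poles from such a list, by any rule, preserves (\ref{noise}). Put
\[
L=\varepsilon^{-1/2},\qquad \tau_0=X_0+L\log(1+ML).
\]

\begin{theorem}\label{th2}
Let a pole solution satisfy (\ref{noise}) with $\varepsilon\le L_0^{-2}$. Take the fjords at level $\tau-8\log L$. As long as the solution is regular and $\tau\ge\tau_0$, the following statements hold.

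(a) The interface is close to a steady pattern with the same fjords, and the total width $1-\gamma/2$ of its fingers follows the running sum:
\[
\|h-h_*\|+\sum_j|\alpha(\Omega_j)-\gamma_j|+|\gamma-A(\tau)|\le C\sqrt\varepsilon .
\]

(b) $-C\sqrt\varepsilon\le A(\tau)\le2+C\sqrt\varepsilon$. So the solution must break down before the front reaches a point where the running sum violates these bounds.

(c) For any two such times $t_1<t_2$, with $\tau_i=\tau(t_i)$,
\[
t_2-t_1=\int_{\tau_1}^{\tau_2}\Bigl(1-\frac{A(\tau)}2\Bigr)d\tau+O\bigl(1+\sqrt\varepsilon\,(\tau_2-\tau_1)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\tau-8\log L\le X<\tau$. The factor multiplying $|\alpha_l|$ in (\ref{N}) is then at most $C\min\{e^{(x_l-\tau)/L},e^{\tau-x_l}\}$. Therefore
\[
N\le C\bigl(\varepsilon L+Me^{-(\tau-X_0)/L}\bigr)\le C\sqrt\varepsilon ,
\]
and $|A(\tau)-A(X)|\le N$. Theorem~\ref{th1} gives (a), and (b) follows because $0\le\gamma<2$.

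For (c), put
\[
W=\frac1{2\pi L}\int_{\rm air}e^{(x-\tau)/L}\,d^2z .
\]
The air lies in $x\le\tau+\log4$. So (\ref{main1}) at the level $\tau-1$ gives $W=1-A(\tau)/2+O(\sqrt\varepsilon)$. By (\ref{LG}), the element $d\theta$ of the interface sweeps the area $d\theta\,dt$. Hence
\[
L\dot W+W\dot\tau=\frac1{2\pi}\int_0^{2\pi}e^{\re h/L}\,d\theta .
\]
The right side lies between $1$, by Jensen's inequality, and $4^{1/L}$. We integrate in time. By (\ref{noise}),
\[
W(t_2)-W(t_1)=O\bigl(\sqrt\varepsilon+\varepsilon(\tau_2-\tau_1)\bigr).
\]
Together with $t_2-t_1\le\tau_2-\tau_1$, this gives (c).
\end{proof}

Parts (a) and (b) involve only the current configuration. They therefore also apply when poles are inserted during the motion, provided that the current positions satisfy (\ref{noise}). If the intensity of the noise tends to zero downstream, the errors in (a) and (b) tend to zero. In particular, when $\sum|\alpha_l|<\infty$, a solution that is regular for all time approaches the family of steady patterns, and $t/\tau\to1-\frac12\sum\alpha_l$.

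It remains to exclude interior fjords.

\begin{theorem}\label{th3}
(a) In the setting of Theorem~\ref{th2}, suppose that for some $\kappa\in(0,1]$ every finite set $S$ of poles in the open channel $0<y<\pi$ satisfies
\begin{equation}\label{cone}
|\im\alpha(S)|\ge\kappa\,\re\alpha(S).
\end{equation}
Then the interface is close to a single finger:
\[
\|h-\gamma_+\log(1-\zeta)-\gamma_-\log(1+\zeta)\|\le C\sqrt\varepsilon/\kappa ,
\]
where $\gamma_\pm$ are the numbers (\ref{gam}) for the wall fjords (zero for an absent fjord).

(b) Let a solution with finitely many poles be regular for all time. Suppose that no nonempty set of poles in the open channel has its total weight in $[0,\infty)$. Then each $b_l$ tends to $1$ or $-1$, at the rate $O(e^{-\tau/4})$. The total weights $\alpha_\pm$ of the two groups are nonnegative, and
\[
\|h-\alpha_+\log(1-\zeta)-\alpha_-\log(1+\zeta)\|=O(e^{-\tau/8}).
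\]
In (b) the constants depend on the solution.
\end{theorem}

\begin{proof}
(a) Let $e_j=|\alpha(\Omega_j)-\gamma_j|$. An interior fjord lies in the open channel or in its mirror image, so (\ref{cone}) holds for its poles. Since $\gamma_j$ is real,
\[
\gamma_j\le\re\alpha(\Omega_j)+e_j\le\kappa^{-1}|\im\alpha(\Omega_j)|+e_j\le2e_j/\kappa .
\]
By Theorem~\ref{th2}(a), the interior $\gamma_j$ add up to $O(\sqrt\varepsilon/\kappa)$. Removing them changes $h_*$ by the same order, because $\|\log(1-\bar\omega\zeta)\|=\pi/\sqrt6$ for $|\omega|=1$.

(b) Let $\delta>0$ be the least distance from $[0,\infty)$ of the total weights in question. Fix $L$ large, and then fix $X$ so far beyond all the poles that the right side of (\ref{main1}) is less than $\delta$. For $\tau>X$ no interior fjord at level $X$ can contain a pole. By Lemma~\ref{l1}, every $b_l$ is within $Ce^{-(\tau-X)/4}$ of $1$ or of $-1$. By continuity in $t$, it stays near the same point. The estimate of the norm follows from
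\[
\|\log(1-\bar b\zeta)-\log(1\mp\zeta)\|\le C|b\mp1|^{1/2}.
\]
Since $L$ and $X$ can be taken arbitrarily large, (\ref{main1}) also gives $\alpha_\pm\ge0$.
\end{proof}

For finitely many poles, both hypotheses hold for almost all weights, and (b) proves the single-finger result of \cite{MK,FPD,K}. For infinitely many poles, (\ref{cone}) holds, for example, if $\im\alpha_l\ge\kappa|\re\alpha_l|$ throughout the open channel. Poles on the walls are not restricted.

Some condition of this kind is needed. If $f$ is one of the solutions of the next section, then $f(\zeta^n,nt)/n$ has real weights and a noise that is still weak for fixed $n$ and small $\varepsilon$. It keeps $n$ fingers on the cylinder for all time.

\section{The width of the finger under noise with rejection}

By Theorem~\ref{th2}, a weak noise can select a width only by selecting the running sum of the accepted weights. The argument of \cite{K} for the width $\frac12$ is the following. Rejections should be least frequent when the sum equals $1$, and should become more frequent, symmetrically, towards $0$ and $2$. The sum should therefore stay near $1$. No exact criterion for rejection was available to test this. We now give a class of poles for which there is one.

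Place the poles on the wall $y=\pi$:
\[
b_k=-r_k,\qquad 1>r_1>r_2>\dots>0,\qquad \alpha_k\ \text{real, of either sign}.
\]
Let $A_k=\alpha_1+\dots+\alpha_k$. Put $a(r)=A_k$ for $r_{k+1}<r<r_k$ and $a(r)=0$ for $r>r_1$; if there are only $n$ poles, take $r_{n+1}=0$. Then
\begin{equation}\label{wall}
h=\int_0^1\frac{\zeta\,a(r)}{1+r\zeta}\,dr,\qquad
p=1-\int_0^1\frac{\zeta\,a(r)}{(1+r\zeta)^2}\,dr .
\end{equation}

\begin{lemma}\label{l3}
Let $a$ be measurable, with $0\le a\le2$ and $a=0$ near $r=1$. Then $p\ne0$ in the closed disc, and $g$ is univalent in a neighbourhood of it. Unless $a=0$ almost everywhere, $x$ is strictly decreasing along the interface for $0\le\theta\le\pi$, so the interface is a single finger.
\end{lemma}

\begin{proof}
Assume that $a$ is not zero almost everywhere. We have
\[
\im\frac\zeta{(1+r\zeta)^2}=\frac{(1-r^2|\zeta|^2)\,\im\zeta}{|1+r\zeta|^4},
\]
so $\im p<0$ for $\im\zeta>0$, $|\zeta|\le1$. On $[-1,0]$ we have $p\ge1$. On $(0,1]$ we have $p>1-2\zeta/(1+\zeta)\ge0$. By symmetry, $p$ has no zero in the closed disc.

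In the variable $s=-\log\zeta$ the upper half-disc is a convex half-strip, and $df/ds=p$. The mean of $p$ over any segment in the closed half-strip is either positive or has a negative imaginary part. So $f$ is injective there.

For $\zeta=\rho e^{i\theta}$ with $0<\theta<\pi$, (\ref{wall}) gives $0<\im h<2\arg(1+\zeta)\le\theta$. Hence $-\pi<\im f<0$. The two half-discs therefore go to opposite halves of the cylinder, and the real diameter goes to the walls. So $g$ is injective on the closed disc, and $g'\ne0$ there. Finally, $dx/d\theta=\im p<0$ on the upper half of the circle.
\end{proof}

From now on we take the initial data $\tau=0$, $r_k=e^{-k}$.

\begin{lemma}\label{l4}
If all $A_k\in(0,2)$, the pole solution stays regular, and $\tau\to\infty$ at the end of its interval of existence. Also $k-\frac13<x_k\le k$.
\end{lemma}

\begin{proof}
At $t=0$ we have $x_k=k+h(-r_k)$ and $0\le-h(-r_k)\le2e^{-2}/(1-e^{-2})<\frac13$. All the $r_k$ solve the same scalar equation $\dot r=rP(-r,t)$ with $P(-r,t)>0$. So they increase and keep their order, and Lemma~\ref{l3} applies as long as $r_1<1$.

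Suppose that $\tau$ stays bounded on the maximal interval of existence, which is then finite. By (\ref{koebe}), only finitely many $r_k$ ever exceed $\frac12$. Hence $a\ge a_0>0$ on $(\frac12,r_1)$, and (\ref{wall}) gives
\[
x_1=\tau-\log r_1+h(-r_1)\le a_0\log(1-r_1^2)+\text{const}.
\]
Since $x_1$ is fixed, $r_1\le r_*<1$. The functions $p$ in (\ref{wall}) with $0\le a\le2$ supported in $[0,r_*]$ form a compact family without zeros in the closed disc. So $|p|$ is bounded below, and the solution can be continued (Appendix~A). This is a contradiction.
\end{proof}

For a finite set of $n$ poles, Theorem~\ref{th2} applies with arbitrarily small $\varepsilon$. If all the partial sums lie in $(0,2)$, part (c) gives $t/\tau\to1-A_n/2>0$. By Lemma~\ref{l4} the solution is then regular for all time. If $A_n\notin[0,2]$, part (b) shows that it is not.

We can now carry out the procedure of \cite{K} exactly. Start with one pole of weight $A_1\in(0,2)$. For $k\ge2$ propose a pole at $r_k=e^{-k}$ with weight $\xi_k$, where the $\xi_k$ are independent and uniform on $(-\varepsilon,\varepsilon)$. Accept it if the solution formed by it and the poles already accepted is regular for all time. Otherwise put $\alpha_k=0$. By the preceding paragraph, with probability one,
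\begin{equation}\label{metro}
A_k=\begin{cases}A_{k-1}+\xi_k,&\text{if }0<A_{k-1}+\xi_k<2,\\ A_{k-1},&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{th4}
Let $\varepsilon$ be small. With probability one, the solution containing all the accepted poles is regular for all time and is always a single finger. For large $\tau$ it is within $C\sqrt\varepsilon$ of the Saffman--Taylor finger of relative width $w(\tau)=1-A_{\lfloor\tau\rfloor}/2$. Its own mean width $1-\gamma/2$ is within $C\sqrt\varepsilon$ of $w(\tau)$. For every interval $I\subset(0,1)$,
\begin{equation}\label{unif}
\lim_{T\to\infty}\frac1T\,\bigl|\{\tau\in[1,T]:\ w(\tau)\in I\}\bigr|=|I| .
\end{equation}
\end{theorem}

\begin{proof}
The chain (\ref{metro}) is a Metropolis chain \cite{Met}. Its density of passing from $A$ to $A'\ne A$ is symmetric in $A$ and $A'$, so the uniform law on $(0,2)$ is invariant. Some power of its kernel is bounded below by a positive multiple of this law, uniformly in the starting point. Under this Doeblin condition the strong law of large numbers holds from every starting point \cite{MT}. This gives (\ref{unif}).

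By Lemma~\ref{l4}, (\ref{noise}) holds with $X_0=\frac32$, $M=2$ and intensity $2\varepsilon$, and $A(\tau)=A_{\lfloor\tau\rfloor}+O(\varepsilon)$. By Lemma~\ref{l3} there is at most one fjord at each level, and it has $\omega=-1$. So Theorem~\ref{th2}(a) gives
\[
\|h-A_{\lfloor\tau\rfloor}\log(1+\zeta)\|\le C\sqrt\varepsilon
\]
and the statement about the mean width. Finally, Theorem~\ref{th2}(c) and (\ref{unif}) give $\liminf t/\tau\ge\frac12-C\sqrt\varepsilon>0$. So the solution exists for all time.
\end{proof}

Thus the width is within $\delta$ of $\frac12$ only on a fraction $2\delta+O(\sqrt\varepsilon)$ of the length of the channel, and no value is preferred.

Neither (\ref{metro}) nor the invariance of the uniform law uses more than an even density of $\xi_k$. For a Gaussian density the probability of rejection is symmetric about $A=1$ and has a strict minimum there. The mean accepted step also points towards $A=1$. These are the properties from which selection is inferred in \cite{K}, yet the invariant law is still uniform.

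\section{Conclusions}

In a channel with walls, a regular front driven by pole noise of intensity $\varepsilon$ stays within $O(\sqrt\varepsilon)$ of a steady Saffman--Taylor pattern after an explicit transient. The bound does not depend on the number of poles or on the rule of rejection. The width and the mean speed are given by the running sum of the weights, and under condition (\ref{cone}) the pattern is a single finger. Rejection keeps the running sum near the interval $[0,2]$, but need not concentrate it. For noise on a wall, the width is uniformly distributed.

Several questions remain. Theorem~\ref{th2} compares the front with a steady pattern at each instant, and does not give the lateral motion of interior fjords. Theorem~\ref{th4} concerns one law of noise, and other laws may give other distributions of the width. We have not found a criterion of regularity for general complex poles. For periodic boundary conditions (\ref{branch}) may fail, and we treat only finitely many poles.

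\section{Appendix A}

We show that (\ref{ode}) implies (\ref{LG}), also for infinitely many poles. Write $q^*(\zeta)=\overline{q(1/\bar\zeta)}$. From (\ref{map}) and (\ref{ode}),
\[
p=1+\sum_l\frac{\alpha_l\bar b_l\zeta}{1-\bar b_l\zeta},\qquad
\partial_tf=P(0)-\sum_l\frac{\alpha_l\bar b_l\zeta}{1-\bar b_l\zeta}\,\overline{P(b_l)} .
\]
The function $Q=\partial_tf-pP$ is holomorphic in the closed disc, and $Q(0)=0$. On the circle $P+P^*=2/(pp^*)$, so there
\[
Q=P(0)+P^*-\frac2{p^*}+\sum_l\frac{\alpha_l\bar b_l\zeta}{1-\bar b_l\zeta}\bigl(P^*(\zeta)-P^*(1/\bar b_l)\bigr).
\]
For $|\zeta|\ge1$ the $l$th term is holomorphic and is bounded by $|\alpha_lb_l|\max|P'|$. Also $p^*$ has no zero there. So $Q$ is a bounded entire function, and $Q=0$.

Thus $\partial_tf=pP$, which gives (\ref{LG}). Moreover
\[
\frac d{dt}f(b_l,t)=p(b_l)P(b_l)-p(b_l)\,\frac{\dot b_l}{b_l}=0 .
\]

Regard (\ref{ode}) as an equation for the bounded sequence $\log(b_l(t)/b_l(0))$. Because $\sum|\alpha_lb_l|<\infty$, its right side is Lipschitz in the supremum norm on bounded sets where $\sup|b_l|$ stays away from $1$ and $|p|$ stays away from $0$ in the closed disc. This gives local existence, uniqueness, and the continuation used in Lemma~\ref{l4}.

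\section{Appendix B}

We drop the mirror symmetry. Lemmas~\ref{l1} and~\ref{l2} and the identity (\ref{quad}) did not use it. In this appendix the constants depend on the solution.

\begin{theorem}\label{th5}
Let a solution with a finite nonempty set of poles be regular for all time, and let $\alpha=\sum\alpha_l$, which may be complex. Then $|1-\alpha|<1$ and
\begin{equation}\label{tper}
t=\Bigl(1-\frac{|\alpha|^2}{2\re\alpha}\Bigr)\tau+O(1).
\end{equation}
Suppose also that no nonempty proper subset $S$ of the poles has $\alpha(S)/\alpha\in[0,1]$. Then all the poles are within $O(e^{-\tau/4})$ of one point $\omega(t)$ of the circle, and $\|h-\alpha\log(1-\bar\omega\zeta)\|=O(e^{-\tau/8})$.
\end{theorem}

The limit is a single finger, which travels obliquely if $\alpha$ is not real. For real $\alpha$ we recover the condition $0<\alpha<2$ of \cite{FPD,K}.

\begin{proof}
(i) Let $\pi B(x)$ be the area of $\Omega\cap\{x'<x\}$. The air gains area at the rate $2\pi$, so $B(\tau)=2(\tau-t)+O(1)$. For $z$ in the air, apply (\ref{quad}) to $G(z')=\log(1-e^{z-z'})$:
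\[
\sum_l\bar\alpha_l\log(1-e^{z-\beta_l})=\frac1\pi\int_\Omega K(z-z')\,d^2z'=B(x)+O(1).
\]
Let $R=1+\max x_l$ and $\tau>R+3$. The air contains a simple path that crosses the region $R\le x\le\tau-1$, starting from a point $z_0$ with $\re z_0=R$. Along its lift to the plane, each logarithm differs from $z$ by a constant plus $O(1)$. Hence on this path
\begin{equation}\label{path}
\bar\alpha(z-z_0)=B(x)+O(1).
\end{equation}

(ii) Suppose that $\alpha=0$. Then $B(\tau)=O(1)$, and with (\ref{koebe}) this shows that $\int|\partial_\zeta h|^2d^2\zeta$ is bounded. Put
\[
\omega=b_1/|b_1|,\qquad d_l=|1/\bar b_l-\omega|,\qquad S(r)=\{l:d_l<r\}.
\]
For $\zeta=\omega(1-re^{is})$ with $0<r<1$ and $|s|<\pi/4$, we have $|1/\bar b_l-\zeta|\ge c\max(r,d_l)$. Therefore
\[
\bigl|(\omega-\zeta)\,\partial_\zeta h+\alpha(S(r))\bigr|\le C\sum_l\min(d_l/r,\;r/d_l).
\]
The right side is bounded and has a bounded integral against $dr/r$. Integration over the sector gives $\int_0^1|\alpha(S(r))|^2dr/r=O(1)$. Since $\alpha(S)$ takes finitely many values, the same holds for the first power. Integration along the radius now gives $h(b_1)=O(1)$. But $\re h(b_1)=x_1-\tau+\log|b_1|\to-\infty$. Hence $\alpha\ne0$.

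(iii) At the end of the path, (\ref{path}) gives $\tau=B(\tau)\re\alpha/|\alpha|^2+O(1)$. Since $B\ge0$, we get $\re\alpha>0$, and (\ref{tper}) follows. Since $t\to\infty$, the bracket in (\ref{tper}) is positive. This means that $|1-\alpha|<1$.

(iv) By (\ref{path}), $\im\bar\alpha(z-z_0)=O(1)$ on the path. The fluid in $R<x<\tau-1$ lifts to the region between the path and its translate by $2\pi i$, where the same bound holds. On this part of the fluid the function
\[
Z=R+\frac{\re\alpha}{|\alpha|^2}\,\bar\alpha(z-z_0)
\]
is therefore holomorphic and equal to $x+O(1)$.

Let $R+2<X<\tau-1$. Let $\chi_1(x)$ be a smooth function that rises from $0$ at $x=R$ to $1$ at $x=R+1$. On the fjords at level $X$ put
\[
G=c_j\,\chi(x)\Bigl(1-\chi_1(x)\,\frac{Z-R}{X-R}\Bigr),\qquad |c_j|=1 .
\]
Then $G=c_j$ at the poles. The function $\bar\partial G$ is $O(1/(X-R))$ and is supported in two unit strips. The proof of Lemma~\ref{l2} applies with one function $H$ for each strip. As in the proof of (\ref{main1}), we obtain
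\[
\sum_j|\alpha(\Omega_j)-\alpha\sigma_j|\le\frac C{X-R},\qquad
\sigma_j=\frac{\re\alpha}{|\alpha|^2}\,\frac{|\Omega_j\cap\{x>R\}|}{\pi(X-R)}\ge0 .
\]
Since $\sum_j\alpha(\Omega_j)=\alpha$, each $\alpha(\Omega_j)/\alpha$ is within $O(1/(X-R))$ of $[0,1]$. Under the last hypothesis of the theorem, for a fixed large $X$, all the poles must lie in one fjord. Lemma~\ref{l1} completes the proof, as in Theorem~\ref{th3}(b).
\end{proof}

\end{document}
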